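# Topology, curvature and phase transitions in finite-range Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to the Topological Hypothesis (TH), a phase transition originates in a change of topology of the equipotential hypersurfaces of configuration space. We prove that, for smooth, confining, finite-range lattice potentials, topology gives neither a necessary nor a sufficient condition for a transition at a given energy.

In the first part we construct potentials with a single critical point whose equipotential hypersurfaces are as close as we please to round spheres, uniformly in the energy and in the number of degrees of freedom. One has a latent heat. Another is exactly solvable and has a divergent specific heat. Thus the necessity theorem associated with the TH fails even in its amended form, which assumes asymptotic diffeomorphicity. We then show that a transition can be removed from a given energy without altering the topology of any equipotential hypersurface.

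In the second part we show that a latent heat, or an unbounded specific heat, requires negative sectional curvature on the equipotential hypersurfaces, and we bound the latent heat in terms of curvature. The examples show that the threshold, zero curvature, is sharp.

## I. Introduction

This paper concerns the relation between phase transitions and the shape of the sets

$$\Sigma_u=\{q: V(q)=u\},\qquad M_u=\{q:V(q)\le u\},$$

for a Hamiltonian $\mathcal H=\frac12|p|^2+V(q)$ with many degrees of freedom. In their review [1], Casetti, Pettini and Cohen formulated the hypothesis, going back to Ref. [2], that a phase transition is caused by a change in the topology of these sets. They reported a theorem asserting that such a change is necessary, and they named as the main open problem the determination of the changes that are sufficient. We address both questions.

Our systems live on the torus $\Lambda=(\mathbf Z/L\mathbf Z)^d$. Each site carries a coordinate $q_i\in\mathbf R^D$, so that there are $N=D|\Lambda|$ degrees of freedom. We call the potential *admissible* if

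$$V(q)=\sum_{i\in\Lambda}h_i(q),\qquad h_i(q)\ge\gamma|q_i|^2-C,\quad \gamma>0, \tag{1}$$

where the $h_i$ are the translates of one smooth function of the coordinates within a fixed distance $R$ of a site. Lattice distances are measured in the maximum norm, and $L>2R$. The letter $C$ denotes positive constants independent of $L$.

The momenta contribute an analytic term to the free energy, so we work with

$$f_N(\beta)=\frac1N\log Z(\beta),\qquad Z(\beta)=\int e^{-\beta V(q)}\,dq ,$$

and write $\langle\cdot\rangle$ for canonical averages. The $f_N$ are convex and, by (1), locally uniformly bounded. Hence $\langle V\rangle/N$ and $\langle|q|^2\rangle/N$ are also locally uniformly bounded. We denote by $f$ any limit point of the $f_N$; in our examples the limit exists. The mean potential energy per degree of freedom is $-f'$, a jump of $f'$ is a latent heat, and $\beta^2f''$ is the configurational specific heat.

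Let $v(c)$ be the value of $V/N$ on the constant configuration $q_i\equiv c$, and let $v_0=\min_c v(c)$. For ferromagnetic models such as the $\varphi^4$ model, $v_0$ is the ground-state energy. In general it can be brought arbitrarily close to the ground-state energy by grouping sites into blocks.

The paper is organized as follows. After some historical remarks (Sec. II), the first part deals with topology. In Sec. III we introduce nearly harmonic potentials, and in Sec. IV we prove that they can have first-order and continuous transitions (Theorem 1). In Sec. V we rule out sufficient topological conditions (Theorem 2). The second part (Sec. VI) gives the necessary condition on the curvature (Theorem 3). Two technical arguments are placed in Appendices. No numerical input is used.

## II. Historical remarks

The necessity theorem was published by Franzosi, Pettini and Spinelli [3,4], for smooth, confining, short-range potentials of the form

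$$V=\sum_{i,j}C_{ij}\,\Psi(|q_i-q_j|)+\sum_i\Phi(q_i),\qquad q_i\in\mathbf R^D. \tag{2}$$

It asserts that if the $\Sigma_{Nv}$ are mutually diffeomorphic for $v$ in an interval and all large $N$, then $f$ is of class $C^2$ at the corresponding temperatures.

Kastner and Mehta [5] found that the transition energy of the two-dimensional $\varphi^4$ model, located numerically, can lie above all the critical values of $V$. Gori, Franzosi and Pettini [6] replied that the topology changes asymptotically, through a neck which closes as $N\to\infty$. The theorem was then restated by Gori, Franzosi, G. Pettini and M. Pettini [7] with the additional hypothesis of *asymptotic diffeomorphicity*. This is a bound, uniform in $N$, on the derivatives of the vector field $\nabla V/|\nabla V|^2$. We know of no earlier counterexample to this version.

Two other examples are close to ours. Baroni [8] gave a toy model in which dumbbell-shaped hypersurfaces produce symmetry breaking with no change of topology. The gradient model of Biskup and Kotecký [9] has only constant configurations as critical points, and shows phase coexistence at a special value of a parameter. It is not confining, and it is far from harmonic.

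As to sufficiency, it was already clear in Ref. [1] that many topology changes have no thermodynamic effect. Kastner [10] showed by example that no purely topological criterion can exist for non-confining potentials. Our Theorem 2 applies to every admissible potential. A criterion based on the mean curvature of the energy shell has recently been proposed for mean-field rotors by Di Cairano [11].

Several of our tools are borrowed.

- Ordering induced by the entropy of auxiliary oscillators is the mechanism of "entropic order" [12].
- Our proof of a first-order transition combines the infrared bound [13] with a forbidden-gap argument in the manner of Refs. [14,15].
- The exact solution uses the loop representation of Ref. [16].
- For convex $V$, the bound $\beta^2f''\le1$ is the known varentropy inequality [17], whose proof we adapt to nonconvex potentials.
- Decay of correlations for uniformly convex $V$ goes back to Helffer and Sjöstrand [18].

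## III. Nearly harmonic potentials

### A. Geometry of the equipotential hypersurfaces

Fix $0<\varepsilon\le1/10$. We call $V$ *$\varepsilon$-harmonic* if $V(0)=0$ and, for all $L$ and $q$,

$$|\nabla V(q)-q|\le\varepsilon|q|,\qquad -\varepsilon\le \operatorname{Hess}V(q)\le1+\varepsilon . \tag{3}$$

In the language of Ref. [1], the second condition confines the sectional curvatures of the Eisenhart metric along the trajectories to $[-\varepsilon,1+\varepsilon]$.

**Lemma 1.** *Let $V$ be $\varepsilon$-harmonic, $u>0$ and $r=\sqrt{2u}$. For every $N$:*

*(i) The origin is the only critical point of $V$, and $M_u$ is a ball. Radial projection is a diffeomorphism of the round sphere of radius $r$ onto $\Sigma_u$.*

*(ii) Under this map, the induced metric $g$ of $\Sigma_u$ and the round metric $g_0$ satisfy $(1-\varepsilon)g_0\le g\le(1+2\varepsilon)g_0$.*

*(iii) All sectional curvatures of $\Sigma_u$ lie in $[-2\varepsilon/r^2,\,(1+7\varepsilon)/r^2]$.*

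*Proof.* By (3), $q\cdot\nabla V$ lies between $(1-\varepsilon)|q|^2$ and $(1+\varepsilon)|q|^2$. Integrating along rays, the same holds for $2V$. Hence $\Sigma_u=\{\varrho(\omega)\omega:|\omega|=1\}$, with $\varrho$ smooth and

$$\frac{r^2}{1+\varepsilon}\le\varrho^2\le\frac{r^2}{1-\varepsilon}.$$

This proves (i).

Differentiating $V(\varrho\omega)=u$ along $\eta\perp\omega$ gives $d\varrho(\eta)\,\omega\cdot\nabla V=-\varrho\,\eta\cdot\nabla V$. Therefore $|d\varrho(\eta)|\le\varepsilon\varrho|\eta|/(1-\varepsilon)$. Since $g(\eta,\eta)=\varrho^2|\eta|^2+d\varrho(\eta)^2$, we obtain (ii).

For orthonormal tangent vectors $E,E'$, the Gauss equation reads

$$\mathcal K(E,E')=\frac{\operatorname{Hess}V(E,E)\operatorname{Hess}V(E',E')-\operatorname{Hess}V(E,E')^2}{|\nabla V|^2}. \tag{4}$$

The numerator lies in $[-\varepsilon(1+\varepsilon),(1+\varepsilon)^2]$, and the denominator is at least $(1-\varepsilon)^2r^2/(1+\varepsilon)$. This proves (iii). ∎

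By (ii), no neck can form, at finite $N$ or as $N\to\infty$. The Lemma also applies to the energy surfaces in phase space, because $\mathcal H$ satisfies (3) in the variables $(p,q)$.

### B. An on-site potential with two competing states

The idea is to use a very shallow double well which is switched on only at a finite distance from the origin. There the radial force prevents it from creating critical points. When a site carries many components, entropy keeps it at just such a distance.

Put $\lambda=1+\varepsilon/2$ and

$$\phi(t)=\tfrac12t^2-\lambda\log\cosh t .$$

This even function has exactly two minimizers $\pm t_*$, where $t_*=\lambda\tanh t_*>0$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[\frac12,2]$ and to $0$ outside $[\frac14,3]$. For $z=(x,y)\in\mathbf R\times\mathbf R^n$, $\sigma\in\{0,1\}$ and a small $a>0$, define

$$U_\sigma(z)=\tfrac12|z|^2+\chi(|z|)\Big\{-\lambda a^2\log\cosh\frac xa+\sigma\Big[ax+\tfrac12\big(e^{-2ax}-1\big)|y|^2\Big]\Big\}. \tag{5}$$

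The on-site potential will be $nU_\sigma(q_i/\sqrt n)$. In terms of $x$ and $\rho=|y|$, its Boltzmann measure is proportional to $e^{-nF_\beta}\,dx\,d\rho/\rho$, where

$$F_\beta(x,\rho)=\beta U_\sigma-\log\rho$$

does not depend on $n$.

**Lemma 2.** *There is $a>0$, independent of $n$, with the following properties.*

*(i) $|\nabla U_\sigma-z|\le\frac\varepsilon4|z|$ and $-\frac{3\varepsilon}4\le\operatorname{Hess}U_\sigma\le1+\frac\varepsilon4$.*

*(ii) $F_1$ has exactly two global minimizers. They have $x=\pm at_*$, and on them $U_\sigma=u_*+\sigma ax$, where $u_*=\frac12+a^2\phi(t_*)$.*

*(iii) If $\sigma=1$, $\beta\in[\frac12,2]$ and $\beta\ne1$, then $(1-\beta)x>0$ at every global minimizer of $F_\beta$.*

*Proof.* On $|z|\le3$, the expression in braces in (5) and its gradient are $O(a)$. Its Hessian is $-\lambda\cosh^{-2}(x/a)\,e_1\otimes e_1+O(a)$ in operator norm, where $e_1$ is the unit vector along $x$. The gradient and Hessian of $\chi(|z|)$ are bounded. All these bounds are uniform in $n$. Since $\chi$ vanishes for $|z|<\frac14$, we get $|\nabla U_\sigma-z|\le Ca|z|$ and

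$$\operatorname{Hess}U_\sigma=1-\chi\lambda\cosh^{-2}(x/a)\,e_1\otimes e_1+O(a).$$

This gives (i).

Where $\chi=1$, the function $F_\beta$ coincides with

$$\tilde F_\beta=\beta\big[a^2\phi(x/a)+\sigma ax+\tfrac12e^{-2\sigma ax}\rho^2\big]-\log\rho .$$

Minimizing $\tilde F_\beta$ over $\rho$ gives $\rho=\beta^{-1/2}e^{\sigma ax}$. With $x=at$, what remains is, up to a constant,

$$a^2\big[\beta\phi(t)+\sigma(\beta-1)t\big]. \tag{6}$$

For $\beta\in[\frac12,2]$ the stationary points of (6) have $|t|\le\lambda+1$. Hence the minimizers of $\tilde F_\beta$ lie within $O(a)$ of $(0,\beta^{-1/2})$.

On the other hand, $F_\beta$ differs by $O(a)$ from the uniformly convex function $\frac\beta2(x^2+\rho^2)-\log\rho$. Its minimizers therefore lie within $O(\sqrt a)$ of the same point. For small $a$ both sets of minimizers lie where $\chi=1$, so they coincide.

Statement (ii) now follows from (6). For (iii), compare the values of (6) at $t$ and $-t$, and note that $t=0$ is not stationary. ∎

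From now on $a$ is fixed.

## IV. Phase transitions without topology changes

**Theorem 1.** *For every $\varepsilon\in(0,1/10]$ there exist:*

*(a) an admissible $\varepsilon$-harmonic potential in $d=3$, of the form (2) with harmonic nearest-neighbor coupling, for which $f'$ is discontinuous;*

*(b) an admissible $\varepsilon$-harmonic potential in $d=2$, for which $f'$ is continuous and the specific heat diverges logarithmically.*

*In both cases, for all $k\ge0$ and $0<v_1<v_2$, the field $X=\nabla V/|\nabla V|^2$ satisfies*

$$\sup_N\ \sup_{v_1\le V/N\le v_2}\ \sum_{j,i_1,\dots,i_k}\big|\partial_{i_1}\cdots\partial_{i_k}X_j\big|<\infty . \tag{7}$$

By Lemma 1, part (a) contradicts the theorem of Refs. [3,4] within its own class of potentials.

The bound (7) is asymptotic diffeomorphicity to all orders, with one qualification. In the definition printed in Ref. [7], the supremum over configurations stands inside the sum. We show in Appendix A that no admissible potential, not even the harmonic one, meets the condition in that form. For admissible potentials the amended theorem is therefore empty as printed, and false once the supremum is taken outside. Appendix A also contains the proof of (7).

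### A. A first-order transition

Let $d=3$, $D=n+1$, $z_i=(x_i,y_i)=q_i/\sqrt n$, and

$$V=n\sum_iU_1(z_i)+W,\qquad W=\frac1{2\sqrt n}\sum_{\langle i,j\rangle}|q_i-q_j|^2 . \tag{8}$$

Since $0\le\operatorname{Hess}W\le12/\sqrt n$, Lemma 2 shows that $V$ is $\varepsilon$-harmonic for large $n$.

The limit $f$ exists. Indeed, weaken any set of bonds, and apply the identity $\langle q_i\cdot\nabla_iV\rangle=D/\beta$ at a site where $\langle|q_i|^2\rangle$ is largest. The bond terms are then nonnegative, so $\langle|q_i|^2\rangle\le D/[(1-\varepsilon)\beta]$ at all sites. Cutting a bond thus changes $\log Z$ by a bounded amount, and cutting $\Lambda$ into large fixed cubes shows that $f_N$ converges. We may therefore take $L$ even.

The proof has four steps. We show that (i) each site stays near a minimizer of $F_\beta$, (ii) nearly all sites choose the same one, (iii) at some temperature the energy is bimodal, and (iv) this forces a kink in $f$. In these steps $\beta\in[\frac12,2]$, and the constants are independent of $n$, $L$ and $\beta$.

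**(i) Localization.** Put $I=F_\beta-\min F_\beta$. Then $|z|^2\le C(1+I)$, and the sets $\{I\le1\}$ lie in one compact subset of $\mathbf R\times(0,\infty)$. Define

$$A(k)=\int e^{-kI}\,\frac{dx\,d\rho}{\rho}.$$

For $n\ge2$ we have $A(n/2)\le A(1)\le C$. Integrating over a square of side $1/n$ around a minimizer gives $A(n)\ge1/(Cn^2)$.

Let $\langle\cdot\rangle_0$ be the average with $W$ omitted. Using Jensen's inequality twice, together with $W\ge0$, we find

$$\frac n2|\Lambda|\langle I(z_0)\rangle\le\log\big\langle e^{\frac n2\sum_iI(z_i)}\big\rangle\le|\Lambda|\log\frac{A(n/2)}{A(n)}+\beta\langle W\rangle_0 .$$

The same inequality without $W$ gives $\langle I\rangle_0\le C(\log n)/n$. Hence $\langle W\rangle_0\le3\sqrt n\,|\Lambda|\langle|z|^2\rangle_0\le C\sqrt n\,|\Lambda|$. We conclude that

$$\langle I(z_0)\rangle\le\frac C{\sqrt n},\qquad \frac{\langle W\rangle}{n|\Lambda|}\le\frac{6\langle|z_0|^2\rangle}{\sqrt n}\le\frac C{\sqrt n}. \tag{9}$$

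Consider any sequence with $n\to\infty$, arbitrary $L$, and inverse temperatures converging to some $\beta$. By (9):

- the laws of $(x_0,\rho_0)$ are tight;
- every limit law is carried by the minimizers of $F_\beta$;
- averages of continuous functions bounded by $C(1+|z|^2)$ converge along with the laws, because the region $I>1$ contributes at most $C\langle I\rangle$.

**(ii) Rigidity.** We use the infrared bound of Fröhlich, Simon and Spencer [13]. On an even torus, consider a probability measure proportional to

$$\exp\Big(-\frac J2\sum_{\langle i,j\rangle}|q_i-q_j|^2\Big)\prod_id\mu(q_i),$$

where $\mu$ has Gaussian tails and need not be symmetric. Then, for $k\neq0$, the normalized Fourier transform of each component obeys

$$\langle|\hat q^{\alpha}(k)|^2\rangle\le\Big[2J\sum_{m=1}^d(1-\cos k_m)\Big]^{-1}.$$

Here $J=\beta/\sqrt n$. In $d=3$, the sum of the right-hand side over $k\ne0$ is at most $C|\Lambda|/J$. With $\bar x=|\Lambda|^{-1}\sum_ix_i$, Parseval's identity gives

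$$\langle(x_0-\bar x)^2\rangle\le\frac{C}{nJ}\le\frac C{\sqrt n}. \tag{10}$$

**(iii) Bimodality.** By step (i) and Lemma 2(iii), for large $n$ and all $L$ the mean $\langle x_0\rangle$ is positive at $\beta=\frac12$ and negative at $\beta=2$. Choose $\beta_{n,L}$ in between at which it vanishes.

Let $n\to\infty$ with arbitrary $L$, at these temperatures. In any limit law $x$ has mean zero. By Lemma 2 this forces $\beta_{n,L}\to1$, and the limit law gives weight $\frac12$ to each minimizer of $F_1$.

Put $e=V/(n|\Lambda|)$. Then

$$\langle|e-u_*-ax_0|\rangle\le\frac{\langle W\rangle}{n|\Lambda|}+\langle|U_1(z_0)-u_*-ax_0|\rangle+a\langle|\bar x-x_0|\rangle .$$

The three terms tend to zero by (9), Lemma 2(ii) and (10). Hence the law of $e$ tends to the equal mixture of the two values $u_*\pm\Delta$, where $\Delta=a^2t_*$.

Since the sequence of $L$ was arbitrary, we can fix a finite $n$ such that, for all even $L$, each of the events

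$$e\ge u_*+\Delta/2,\qquad e\le u_*-\Delta/2$$

has probability at least $\frac14$ at $\beta_{n,L}$.

**(iv) The kink.** For $0<s<\frac14$ it follows that

$$\frac{Z(\beta_{n,L}-s)\,Z(\beta_{n,L}+s)}{Z(\beta_{n,L})^2}=\langle e^{sV}\rangle\langle e^{-sV}\rangle\ge\frac1{16}\,e^{sn|\Lambda|\Delta}.$$

Let $L\to\infty$ along a subsequence on which $\beta_{n,L}\to\beta_c$. The convex functions $f_N$ converge locally uniformly, so

$$f(\beta_c+s)+f(\beta_c-s)-2f(\beta_c)\ge\frac{n}{n+1}\,\Delta s .$$

Thus $f'$ jumps at $\beta_c$ by at least $\Delta/2$. This proves part (a). ∎

### B. An exactly solvable continuous transition

Consider the periodic honeycomb lattice, whose unit cell has two vertices and three edges. Each vertex carries $q_i=\sqrt n\,(x_i,y_i)\in\mathbf R^{n+1}$, and each edge carries $Y_{ij}\in\mathbf R^n$. Regarding a cell as one site, we have $D=5n+2$.

We first build an edge potential whose partition function is exactly linear in a parameter $w$. For $r\ge0$ and $|w|\le\frac78$, define $\tau(r,w)$ and $B(r,w)$ by

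$$r=\tau\,[1+w\chi(\tau)]^{1/n},\qquad B(r,w)=\frac n2(\tau^2-r^2).$$

The difference $r-\tau$ vanishes for $\tau\notin[\frac14,3]$, and it is $O(1/n)$ together with its derivatives. For large $n$, therefore, $B$ is well defined and smooth, vanishes for $r\notin[\frac14,3]$, and is bounded in $C^2$ uniformly in $n$.

The set where $\frac12|Y|^2+B(|Y|/\sqrt n,w)\le E$ is the ball $\tau\le\sqrt{2E/n}$. Its volume equals that of the ball $|Y|^2\le2E$ multiplied by $1+w\chi(\sqrt{2E/n})$. Integrating the volume against $\beta e^{-\beta E}dE$ gives

$$\int e^{-\beta[|Y|^2/2+B]}\,dY=\Big(\frac{2\pi}\beta\Big)^{n/2}\big[1+w\,b(\beta)\big]. \tag{11}$$

Here $b(\beta)$ is the mean of $\chi(\sqrt{2E/n})$ under the probability density proportional to $E^{n/2}e^{-\beta E}$. The function $b$ is analytic, takes values in $(0,1)$, and tends to $0$ as $\beta\to0$ or $\beta\to\infty$. Moreover $b(1)\to1$ as $n\to\infty$, because $2E/n$ then concentrates at $1$.

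Now let $S_i=\tanh(2x_i/at_*)$ and $\theta\in(\frac34,\frac78)$, and put

$$V=n\sum_iU_0\Big(\frac{q_i}{\sqrt n}\Big)+\sum_{\langle i,j\rangle}\Big[\frac12|Y_{ij}|^2+B\Big(\frac{|Y_{ij}|}{\sqrt n},\,\theta S_iS_j\Big)\Big]. \tag{12}$$

Each $B$ term has gradient $O(n^{-1/2})$ and Hessian $O(1/n)$ in the unscaled coordinates. It vanishes unless $|Y_{ij}|\ge\sqrt n/4$, so its gradient is at most $C|Y_{ij}|/n$. Each vertex enters three such terms. By Lemma 2(i), $V$ is $\varepsilon$-harmonic for large $n$, uniformly in $\theta$.

Let $\zeta(\beta)$ be the partition function of an isolated vertex, and let $m(\beta)$ be the mean of $S^2$ for such a vertex. Both are analytic. By Laplace's method and Lemma 2(ii), $m(1)\to\tanh^22>0.92$ as $n\to\infty$. Fix $n$ so large that $b(1)m(1)>0.9$.

By (11), integration over the edge variables leaves the weight $\prod_{\langle i,j\rangle}(1+\theta bS_iS_j)$. Expand this product over sets of edges. Since $U_0$ is even in $x$, odd powers of $S_i$ average to zero. Every vertex has three neighbors, so only unions $\mathcal L$ of disjoint loops survive, and these have as many vertices as edges. Hence

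$$Z=\zeta^{2|\Lambda|}\Big(\frac{2\pi}\beta\Big)^{3n|\Lambda|/2}\sum_{\mathcal L}(\theta bm)^{|\mathcal L|}.$$

The sum is the high-temperature expansion of the honeycomb Ising model, with coupling $K(\beta)$ given by

$$\tanh K(\beta)=\theta\,b(\beta)\,m(\beta).$$

If $p(K)$ is the limiting logarithm of the Ising partition function per cell, then

$$Df(\beta)=2\log\frac{\zeta(\beta)}2+\frac{3n}2\log\frac{2\pi}\beta-3\log\cosh K(\beta)+p\big(K(\beta)\big). \tag{13}$$

By Houtappel's solution [19], $p$ is analytic for $K>0$ except at $\tanh K_c=1/\sqrt3$. At that point $p'$ is continuous and $p''$ diverges like $-\log|K-K_c|$.

Now $\tanh K(1)>0.675>1/\sqrt3$, while $K(\beta)\to0$ at both ends of the temperature axis. Thus $K(\beta_c)=K_c$ has at least two solutions. The analytic function $bm$ does not depend on $\theta$ and has at most countably many critical values. We can therefore choose $\theta$ so that $K'(\beta_c)\ne0$ at every solution. By (13), $f'$ is continuous and $f''$ diverges like $-\log|\beta-\beta_c|$. This proves part (b). ∎

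## V. Topology changes without phase transitions

We turn to sufficiency. Composing $V$ with a diffeomorphism preserves all topological information, but it redistributes volume. We show that this freedom is enough to remove a transition from any prescribed energy.

**Theorem 2.** *Let $V$ be admissible and $v>v_0$. There is a diffeomorphism $\psi$ of $\mathbf R^D$ such that*

$$\tilde V(q)=V\big((\psi(q_i))_{i\in\Lambda}\big)$$

*is admissible, its function $\tilde f$ is analytic near $\beta=1$, and $-\tilde f'(1)=v$, $\tilde f''(1)>0$.*

*Proof.* For $c\in\mathbf R^D$ and $\delta>0$, let $\psi^{-1}$ act on each component by

$$x^\alpha\mapsto x^\alpha+\frac1\delta\arctan\frac{x^\alpha-c^\alpha}\delta .$$

This map moves points by a bounded amount, so $\tilde V$ is admissible. Its Jacobian is

$$j(x)=\prod_\alpha\Big[1+\frac1{\delta^2+(x^\alpha-c^\alpha)^2}\Big].$$

Let $d\nu=\mathcal N^{-1}e^{-\gamma|x|^2/2}j(x)\,dx$ be normalized to a probability measure. As $\delta\to0$, it concentrates at $c$, uniformly for $c$ in compact sets.

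Write $\mathbf E$ for the expectation under $\nu^{\otimes\Lambda}$. Changing variables gives

$$\tilde Z(\beta)=\big[\mathcal N e^{-\beta Dv(c)+\gamma|c|^2/2}\big]^{|\Lambda|}\ \mathbf E\prod_i(1+g_i),$$

where

$$1+g_i=\exp\Big\{-\beta\,[h_i(x)-Dv(c)]+\frac\gamma2\big(|x_i|^2-|c|^2\big)\Big\}.$$

For complex $\beta$ with $|\beta-1|\le\frac12$, the $g_i$ are uniformly bounded by (1), and they vanish at $x\equiv c$. Put $P=(4R+1)^d$ and $\eta=\sup_\beta(\mathbf E|g_i|^P)^{1/P}$. Then $\eta\to0$ as $\delta\to0$, uniformly for $c$ in compact sets.

Call two sites adjacent if their distance is at most $2R$. Expanding the product gives a gas of mutually non-adjacent connected sets $\Gamma$, with weights $\mathbf E\prod_{i\in\Gamma}g_i$. The sites can be colored with $P$ colors so that the $g_i$ of one color are independent. Hölder's inequality over the colors bounds each weight by $\eta^{|\Gamma|}$.

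For small $\eta$, the theorem of Kotecký and Preiss [20] applies to such a gas. It expresses the logarithm of the partition function as an absolutely convergent sum over clusters. The clusters through a given site contribute $o(1)$ as $\eta\to0$, with a tail exponentially small in the cluster size, uniformly in $L$.

Consequently $N^{-1}\log\mathbf E\prod_i(1+g_i)$ converges uniformly to a function $Q(\beta,c)$. This function is analytic in $\beta$, continuous in $c$, and uniformly $o(1)$ as $\delta\to0$. By Cauchy's formula,

$$-\tilde f'(1)=v(c)-\partial_\beta Q(1,c)$$

is continuous in $c$ and equals $v(c)+o(1)$. Choose a segment of values of $c$ with $v(c)<v$ at one end and $v(c)>v$ at the other. For small $\delta$, some point of the segment gives $-\tilde f'(1)=v$.

It remains to show that $\tilde f''(1)=\lim\operatorname{Var}(\tilde V)/N$ is positive. Select a fixed fraction of mutually non-adjacent sites and condition on all the others. The selected coordinates become independent, and $\tilde V$ becomes a sum of nonconstant one-site functions. Each conditional variance is a positive continuous function of finitely many neighboring coordinates. Since $\langle|q_i|^2\rangle\le C$, these coordinates lie in a fixed compact set with probability at least $\frac12$. Hence $\operatorname{Var}(\tilde V)\ge N/C$. ∎

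One and the same on-site map carries the sets $\Sigma_u$ and $M_u$ of $\tilde V$ onto those of $V$, for all $u$ and all $N$. The two systems have the same critical values, Morse indices, Betti numbers and Euler characteristics. Yet $\tilde V$ reaches the energy $v$ at exactly one temperature, and it has no transition there.

Thus, among admissible potentials, no condition on the topology of these families can guarantee a transition at a given $v>v_0$. This includes the two candidates suggested in Ref. [1]: an exponentially large number of critical points on one level, and an abrupt change in the rate of variation of the Euler characteristic.

## VI. Negative curvature and phase transitions

Let $\kappa\in[-\infty,\infty)$ be the infimum, over all $L$ and $q$, of the lowest eigenvalue of $\operatorname{Hess}V$. Put $\kappa_-=\max(0,-\kappa)$ and

$$\mu(\beta)=\sup_{\beta/2\le\beta'\le3\beta/2}\ \limsup_{N\to\infty}\frac{\langle|q|^2\rangle_{\beta'}}N<\infty .$$

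**Theorem 3.** *Let $V$ be admissible.*

*(a) If $\kappa<0$, then for every $v>v_0$ and all large $L$ the hypersurface $\Sigma_{Nv}$ has a regular point with a negative sectional curvature. If $\kappa\ge0$, no equipotential hypersurface has such a point.*

*(b) For $0<s\le\beta/2$,*

$$f(\beta+s)+f(\beta-s)-2f(\beta)\le-\log\Big(1-\frac{s^2}{\beta^2}\Big)+\kappa_-\beta\mu(\beta). \tag{14}$$

*If $\kappa\ge0$, then $f$ is $C^1$ and $0\le\beta^2f''\le1$ almost everywhere. If $\kappa_-\beta\mu\le\frac14$, the latent heat $\ell$ at $\beta$ satisfies*

$$\ell\le\frac73\sqrt{\frac{\kappa_-\,\mu(\beta)}\beta}. \tag{15}$$

*(c) If $\kappa>0$ and the second derivatives of the $h_i$ are bounded, then $f$ is $C^\infty$.*

*Proof of (a).* The second statement follows from (4).

Suppose that $\operatorname{Hess}V(e,e)<0$ at a configuration $q$ on some torus. Extend $q$ and $e$ periodically to $\mathbf Z^d$, and set $e=0$ outside a large cube. The sum $\sum_i\operatorname{Hess}h_i(e,e)$ remains negative, because the error is a boundary term. We call the restriction of $(q,e)$ to the $2R$-neighborhood of the cube a negative pattern.

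Since $V$ is confining, its Hessian is positive in some direction at some point. The same construction then gives a positive pattern $(q',e')$. After a small displacement of $q'$ along $e'$, we may also assume $\sum_ie'\cdot\nabla h_i\ne0$.

On a large torus, place two copies of each pattern in four disjoint boxes, and set all the other coordinates equal to $c$. Then $V/N\to v(c)$ as $L\to\infty$. By continuity in $c$, for large $L$ we can arrange $V=Nv$ exactly. The resulting point is regular, because the derivative of $V$ along one copy of $e'$ is nonzero.

Let $E$ be the difference of the two copies of $e$, and let $E'$ be the difference of the two copies of $e'$. Both vectors are tangent to $\Sigma_{Nv}$, since the first variations of $V$ cancel. They are orthogonal, and no term $h_i$ involves both, so $\operatorname{Hess}V(E,E')=0$. Finally,

$$\operatorname{Hess}V(E,E)<0<\operatorname{Hess}V(E',E').$$

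By (4), the plane they span has negative curvature.

*Proof of (b).* We may assume $\kappa_-<\infty$. We use the Prékopa–Leindler inequality [21]: if nonnegative integrable functions satisfy $G\big(\frac{X_++X_-}2\big)^2\ge G_+(X_+)G_-(X_-)$ for all $X_\pm$, then $(\int G)^2\ge\int G_+\int G_-$.

Put $\beta_\pm=\beta\pm s$, take $\mu'>\mu(\beta)$, and define

$$G_\pm(X)=e^{-\beta_\pm V(X/\beta_\pm)}\,\mathbf 1\{|X/\beta_\pm|^2\le\mu'N\},\qquad G(X)=e^{-\beta V(X/\beta)+\kappa_-\beta\mu'N/2}.$$

Let $q_\pm=X_\pm/\beta_\pm$ and $t=\beta_+/2\beta$, so that $(X_++X_-)/2\beta=tq_++(1-t)q_-$. Since $V+\frac12\kappa_-|q|^2$ is convex,

$$V\big(tq_++(1-t)q_-\big)\le tV(q_+)+(1-t)V(q_-)+\frac{\kappa_-}8|q_+-q_-|^2 .$$

On the supports of $G_\pm$ we have $|q_+-q_-|^2\le4\mu'N$, so the hypothesis holds.

By Markov's inequality, $\int G_\pm\ge C^{-1}\beta_\pm^NZ(\beta_\pm)$ for large $N$. Taking logarithms, dividing by $N$, and letting $N\to\infty$ and then $\mu'\downarrow\mu$, we obtain (14).

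If $\kappa\ge0$, then (14) says that $f+\log\beta$ is concave. Since $f$ is convex, $f'$ is locally Lipschitz and $0\le\beta^2f''\le1$.

In general, convexity bounds the left side of (14) from below by $\ell s$. For $\kappa_->0$, choose $s=\beta\sqrt{\kappa_-\beta\mu}$ and use $-\log(1-x)\le4x/3$ for $0\le x\le\frac14$. This gives (15).

Part (c) is proved in Appendix B. ∎

Parts (a) and (b) together give the statement that replaces the necessity theorem.

**Corollary.** *If an admissible system has a latent heat or an unbounded specific heat, then for every $v>v_0$ and all large $N$ the hypersurface $\Sigma_{Nv}$ has negative sectional curvature somewhere.*

The threshold zero cannot be lowered. By Theorem 1 and Lemma 1(iii), both kinds of transition occur when the negative curvatures are an arbitrarily small fraction of the curvature $1/r^2$ of the round sphere.

## VII. Some remarks and open questions

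**1.** A central point of Ref. [1] is that chaos does not require negative curvature. The Corollary shows that a latent heat does. By Theorem 3(a), however, negative curvature is present at all energies above $v_0$ or at none. Its mere presence cannot locate a transition.

**2.** Two metrics which agree within a factor $1+O(\varepsilon)$ can have volume elements differing by $e^{O(\varepsilon N)}$. This is why Lemma 1 leaves room for a transition. Bottlenecks of the measure, such as those observed in Ref. [6], are not excluded by our results. They are properties of volume, and need not be accompanied by any change of topology or any metric neck.

**3.** Our examples are designed for the purpose, and their number of components per site grows as $\varepsilon\to0$. Topological invariants may still be useful indicators within particular families of models. Likewise, Theorem 2 does not preserve the special form (2), and it does not exclude transitions of $\tilde V$ at other energies.

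**4.** We leave open whether the square root in (15) is optimal. We also leave open whether an admissible potential with $\kappa=0$ can have a transition with bounded specific heat.

## Appendix A: Asymptotic diffeomorphicity

Let $\Gamma=\{v_1\le V/N\le v_2\}$, $G=|\nabla V|^2$ and $X=\nabla V/G$. In this Appendix, indices on derivatives label single coordinates.

### 1. Proof of the bound (7)

Let $\|T\|_1$ be the sum of the absolute values of the components of a tensor, so that $\|S\otimes T\|_1=\|S\|_1\|T\|_1$.

In the models (8) and (12), all derivatives of $h_i$ of order at least two are bounded. Since the range is finite, $\|\nabla^l\partial_jV\|_1\le C_l$ for $l\ge1$. On $\Gamma$, condition (3) gives $N/C\le G\le CN$, and hence $\sum_j|\partial_jV|\le CN$.

By Leibniz' rule,

$$\|\nabla^{l+1}V\|_1\le C_lN,\qquad \|\nabla^lG\|_1\le C_lN\qquad(l\ge0).$$

The chain rule then gives $\|\nabla^l(1/G)\|_1\le C_l/N$. A second use of Leibniz' rule gives $\|\nabla^kX\|_1\le C_k$, which is (7). ∎

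### 2. The condition with the supremum inside the sum

As printed, the condition of Ref. [7] requires in particular that

$$\sum_{i,k}\ \sup_\Gamma|\partial_iX_k|$$

be bounded in $N$. We show that this sum is at least $N/C$, for every admissible $V$ and every window $v_0\le v_1<v_2$.

Start from a constant configuration whose energy is at the center of the window. There $G=G_0\le CN$. Displacing one coordinate by $x\ge0$ changes $V$ by $\alpha(x)$ and $G$ by $g(x)$. For large $L$ these functions do not depend on $L$, and

$$\alpha(x)\ge\tfrac12\gamma x^2-C,\qquad g(x)\ge\alpha'(x)^2-C .$$

Let $x_1$ be the first point at which $\alpha=(v_2-v_1)N/8$. Then $x_1\le C\sqrt N$, so $\alpha'\ge\sqrt N/C$ somewhere in $[0,x_1]$. Hence $g(x_*)=bN$ at some $x_*\le x_1$, with $b>0$ independent of $N$. The displacement affects only boundedly many components of $\nabla V$. At $x_*$, one of them therefore satisfies $|\partial_kV|\ge\sqrt N/C$.

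Keep this displacement fixed, and move the corresponding coordinate $i$ of a distant site from $0$ to $x_*$. The configuration stays in $\Gamma$, and $\partial_kV$ does not change. Meanwhile $G$ passes from $G_0+bN$ to $G_0+2bN$.

Thus $X_k$ changes by at least $1/(C\sqrt N)$ over a distance at most $C\sqrt N$, so that $\sup_\Gamma|\partial_iX_k|\ge1/(CN)$. Translating the two sites gives at least $N^2/C$ such pairs $(i,k)$. ∎

## Appendix B: Uniformly convex potentials

We prove Theorem 3(c) by a semigroup form of the argument of Ref. [18].

Let $P_t$ be the semigroup of the diffusion $dq=-\nabla V\,dt+\sqrt{2/\beta}\,dB_t$, which is reversible for the canonical measure. Let $F$ and $G$ be smooth functions with polynomially bounded gradients, depending on sets of sites $S$ and $S'$. Then

$$\operatorname{Cov}(F,G)=\frac1\beta\int_0^\infty\langle\nabla F\cdot\nabla P_tG\rangle\,dt .$$

Moreover $\nabla F\cdot\nabla P_tG=\mathbf E[\nabla G(q_t)\cdot\eta_t]$, where

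$$\dot\eta_t=-\operatorname{Hess}V(q_t)\,\eta_t,\qquad\eta_0=\nabla F(q_0).$$

Let $T$ be the diagonal matrix with entries $e^{\alpha\operatorname{dist}(i,S)}$. The Hessian has finite range and bounded entries. For small $\alpha>0$, therefore,

$$\|T(\operatorname{Hess}V)T^{-1}-\operatorname{Hess}V\|\le\kappa/2 .$$

Since $T\eta_0=\eta_0$, it follows that $|T\eta_t|\le e^{-\kappa t/2}|\eta_0|$. By the Cauchy–Schwarz inequality and stationarity,

$$|\operatorname{Cov}(F,G)|\le\frac2{\beta\kappa}\,e^{-\alpha\operatorname{dist}(S,S')}\,\langle|\nabla F|^2\rangle^{1/2}\langle|\nabla G|^2\rangle^{1/2}. \tag{B1}$$

Take $F=G$ to be a power of one coordinate. Starting from $\langle|q_i|^2\rangle\le C$, induction shows that all moments are bounded uniformly in $L$. The $h_i$ grow at most quadratically, so (B1) applies to their products with uniform constants.

Consider $k\ge2$ sites forming a set of diameter $\Delta>0$. They can be split into two groups at distance at least $\Delta/(k-1)$. The joint cumulant of $h_{i_1},\dots,h_{i_k}$ is a polynomial in their moments, and it vanishes if all moments factorize between the two groups. By (B1), it is therefore at most $C_ke^{-\alpha\Delta/(k-1)}$ in absolute value.

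Up to a sign, $f_N^{(k)}$ is $1/N$ times the sum of these cumulants over all sites. It is thus bounded uniformly in $N$, locally uniformly in $\beta$. By the Arzelà–Ascoli theorem, $f$ is $C^\infty$. ∎
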